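\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the decay estimate for the extinction probability
of a distylous plant population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-incompatible distylous population dies out when one of its two types is
lost. Let $\mu<1$ be the ratio of its death and birth rates. Alsmeyer and
Raschel proved that, with initially $x$ plants of each type, the extinction
probability is $o(\nu^{x})$ for some unspecified $\nu<\mu$. We derive this in
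half a page from one explicit superharmonic function, and find that every
$\nu>\max\{\mu^{2},\mu/2\}$ will do. The same calculation improves their lower
bound. They conjectured that $\max\{\mu^{2},\mu/2\}$ is the exact rate of decay.
This follows for $\mu\ge 1/2$, and a separate argument, which identifies the
rate, shows that it fails for $\mu<1/2$.

\medskip
\noindent\textbf{Keywords} extinction probability $\cdot$ random walk in the
quarter plane $\cdot$ sub- and superharmonic function $\cdot$ branching process

\noindent\textbf{Mathematics Subject Classification} 60J10 $\cdot$ 60J45
$\cdot$ 60J80 $\cdot$ 92D25
\end{abstract}

\section{Introduction}\label{sec:intro}

A distylous plant species has two floral types, $\sfA$ and $\sfB$.
Self-incompatibility allows only crosses between different types, so the loss of
either type dooms the population. A stochastic model of this situation is due to
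\citet{BT}. We consider its version without pollen limitation, studied further
by \citet{LRT} and \citet{AR}. As long as both types are present,
\begin{itemize}
\item each plant, independently of the others, dies at rate $d>0$ and produces
offspring at rate $r>0$;
\item each new plant is of type $\sfA$ or $\sfB$ with probability $1/2$.
\end{itemize}
Extinction is certain if $d\ge r$, and we assume throughout that $\mu:=d/r<1$.

Write $\N=\{1,2,\ldots\}$ and $\N_{0}=\N\cup\{0\}$, and use $\wedge$ and $\vee$
for minimum and maximum. The numbers $(X_{n},Y_{n})$ of plants of the two types
after $n$ births and deaths form a Markov chain on $\N_{0}^{2}$, absorbed at the
axes. Its transition operator $P$ is given by $Pf=f$ on the axes and by
\begin{equation}\label{eq:P}
(1+\mu)\,Pf(x,y)\ =\ \mu\,\frac{x f(x-1,y)+y f(x,y-1)}{x+y}
\,+\,\frac{f(x+1,y)+f(x,y+1)}{2}
\end{equation}
for $x,y\in\N$. A function $f$ is superharmonic if $Pf\le f$ and subharmonic if
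$Pf\ge f$. With $\Prob_{x,y}$ denoting the law of the chain started at $(x,y)$,
the objects of interest are the extinction probabilities
\[
q_{x,y}\ :=\ \Prob_{x,y}(\tau<\infty),\qquad
\tau\ :=\ \inf\{n\ge 0:X_{n}\wedge Y_{n}=0\},
\]
and their rates of decay along the diagonal,
\[
\kappa_{*}\ :=\ \liminf_{x\to\infty}q_{x,x}^{1/x}\quad\text{and}\quad
\kappa^{*}\ :=\ \limsup_{x\to\infty}q_{x,x}^{1/x}.
\]

The first estimates were obtained by coupling in Prop.~9 of \citet{BT}:
\begin{equation}\label{eq:BT}
\mu^{x+y}\ \le\ q_{x,y}\ \le\ h(x,y)\ :=\ \mu^{x}+\mu^{y}-\mu^{x+y}.
\end{equation}
They give $\mu^{2}\le\kappa_{*}\le\kappa^{*}\le\mu$. For fixed $y$ and
$x\to\infty$, Prop.~2.3 of \citet{LRT} and the remark following it provide
\begin{equation}\label{eq:LRT}
q_{x,y}\ \sim\ (2\mu)^{y}\,\frac{y!}{x^{y}}.
\end{equation}
The main theorem of \citet{AR}, their Thm.~2, states that
\begin{equation}\label{eq:AR}
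q_{x,x}\ =\ o(\nu^{x})\quad\text{as $x\to\infty$, for some }\nu\in(0,\mu),
\end{equation}
so that $\kappa^{*}<\mu$. Its proof, the only one we know of, treats the sequence
of births and deaths as a random environment. It combines estimates for products
of the conditional transition operators with Cram\'er's theorem and a path
decomposition, and takes nine lemmata. The same article bounds $\kappa_{*}$ from
below and conjectures, with the support of simulations, that
\begin{equation}\label{eq:conj}
\kappa_{*}\ =\ \kappa^{*}\ =\ \mu^{2}\vee\frac{\mu}{2}.
\end{equation}

Our purpose is to obtain \eqref{eq:AR} from a one-step calculation for the
functions
\begin{equation}\label{eq:g}
g_{a,b}(x,y)\ :=\ \binom{x+y}{x}^{-1}a^{x}b^{y},\qquad a,b>0.
\end{equation}
The binomial weight is taken from Lem.~6--8 of \citet{AR}. They computed
$Pg_{a,b}$ for particular $a,b$ in order to construct \emph{sub}harmonic
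functions, one of which is $g_{2\mu,2\mu}$. The new observation is that a
suitable choice of $a$ and $b$ makes $g_{a,b}$ \emph{super}harmonic outside a
finite set, while its decay on the diagonal is still faster than $\mu^{x}$.
Disposing of a finite exceptional set is a standard step in the method of
Lyapunov functions, for which see \citet{FMM}.

The results are stated in Sec.~\ref{sec:results}. The complete proof of
\eqref{eq:AR} is in Sec.~\ref{sec:upper} and uses none of the results quoted
above. Lower bounds and the exact rate are treated in Sec.~\ref{sec:lower}
and~\ref{sec:exact}, and are not needed for it.

\section{Results}\label{sec:results}

\subsection{Statement of main results}

Our first theorem contains \eqref{eq:AR}, with an explicit range for $\nu$.

\begin{theorem}\label{thm:upper}
Let $s\in(\mu,1)$, $a:=2s$ and $b:=1\vee 2s$. There is a constant $C=C(\mu,s)$
such that
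\begin{equation}\label{eq:upper}
q_{x,y}\ \le\ C\binom{x+y}{x}^{-1}\bigl(a^{x}b^{y}+b^{x}a^{y}\bigr)
\end{equation}
for all $x,y\in\N_{0}$. Consequently, $q_{x,x}=o(\nu^{x})$ for every
$\nu>\mu^{2}\vee\frac{\mu}{2}$, and
\[
\kappa^{*}\ \le\ \mu^{2}\vee\frac{\mu}{2}\ <\ \mu.
\]
\end{theorem}

The same family of functions yields a lower bound. We state it together with
\eqref{eq:BT}, which takes only a few more lines to reprove.

\begin{theorem}\label{thm:lower}
For all $x,y\in\N_{0}$,
\begin{equation}\label{eq:lower}
\mu^{x+y}\vee\left[\binom{x+y}{x}^{-1}\Bigl(\frac{4\mu}{3}\Bigr)^{x\wedge y}\right]
\ \le\ q_{x,y}\ \le\ h(x,y).
\end{equation}
Consequently, $\kappa_{*}\ge\mu^{2}\vee\frac{\mu}{3}$.
\end{theorem}

This should be compared with Thm.~1 of \citet{AR}. With
$\rho:=1+\frac{\mu}{2(1+\mu)}<\frac54$, that theorem gives the weaker estimate
$\kappa_{*}\ge\mu^{2}\vee\frac{\rho\mu}{4}$, and has
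$\rho^{x\wedge y}(\mu^{x}+\mu^{y})\binom{x+y}{x}^{-1}$ in place of the square
bracket. The latter expression is not a lower bound for all $x,y$: it exceeds $1$
on the axes, and also at $x=y=1$ when $\mu=0.9$. However, it is at most
$2(15/16)^{x\wedge y}$ times our bracket. Thus \eqref{eq:lower} implies the bound
stated there whenever $x\wedge y\ge 11$, and up to a factor $2$ in general.

Combining the two theorems proves one half of the conjecture \eqref{eq:conj}.

\begin{corollary}\label{cor:rate}
If $\frac12\le\mu<1$, then $\kappa_{*}=\kappa^{*}=\mu^{2}$.
\end{corollary}

\subsection{Interpretation of the results}

The walk is nonhomogeneous only through the factors $\frac{x}{x+y}$ and
$\frac{y}{x+y}$ in \eqref{eq:P}, and the binomial weight cancels both. On the
diagonal, this weight is of order $4^{-x}$, up to a polynomial factor. One can
therefore afford to replace the base $\mu$ in \eqref{eq:BT} by a number slightly
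larger than $2\mu$, as \eqref{eq:LRT} suggests, and this is enough to achieve
superharmonicity. The rate $\mu/2$ then arises as $2\mu/4$. The requirement
$b\ge 1$ comes from the boundary condition on the axes, and explains the change
of regime at $\mu=\frac12$.

In biological terms, $\mu^{2x}$ is the probability that $2x$ plants would die
out if they needed no mates. By Cor.~\ref{cor:rate}, self-incompatibility does
not increase this risk on the exponential scale when $\mu\ge\frac12$.

\subsection{An additional result}

For $\mu<\frac12$, the bound $\mu/2$ is not sharp. Let $(u,v)$ be the solution on
$[0,\infty)$ of
\begin{equation}\label{eq:ode}
u'=\mu-\Bigl(1+\mu-\frac{u+v}{2}\Bigr)u,\qquad
v'=\mu-\Bigl(1+\mu-\frac{u+v}{2}\Bigr)v
\end{equation}
with $u(0)=0$ and $v(0)=1$. The reciprocals $1/u$ and $1/v$ satisfy the
characteristic equations that \citet{LRT} introduced and solved in their study of
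the generating function of the $q_{x,y}$.

\begin{theorem}\label{thm:exact}
We have $\kappa_{*}=\kappa^{*}=\kappa:=\sup_{t\ge 0}u(t)v(t)$. If $\mu<\frac12$,
then $\mu^{2}<\kappa<\frac{\mu}{2}$.
\end{theorem}

Hence \eqref{eq:conj} holds if and only if $\mu\ge\frac12$, although the phase
transition that it predicts at $\mu=\frac12$ does occur.

\section{Superharmonic functions and proof of Thm.~\ref{thm:upper}}\label{sec:upper}

We need a standard comparison principle and one identity.

\begin{lemma}\label{lem:super}
If $w\ge 0$ is superharmonic and equals $1$ on the axes, then
$q_{x,y}\le w(x,y)$ for all $x,y\in\N_{0}$.
\end{lemma}

\begin{proof}
Let $n\to\infty$ in $\Prob_{x,y}(\tau\le n)\le P^{n}w(x,y)\le w(x,y)$.
\end{proof}

\begin{lemma}\label{lem:identity}
For all $a,b>0$ and $x,y\in\N$,
\begin{equation}\label{eq:identity}
(1+\mu)\,\frac{Pg_{a,b}(x,y)}{g_{a,b}(x,y)}\ =\
\frac{\mu}{a}+\frac{\mu}{b}+\frac{a(x+1)+b(y+1)}{2(x+y+1)}.
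\end{equation}
\end{lemma}

\begin{proof}
Since $g_{a,b}(x,y)=a^{x}b^{y}\,x!\,y!/(x+y)!$, we have
\[
\frac{x}{x+y}\,g_{a,b}(x-1,y)=\frac{1}{a}\,g_{a,b}(x,y),\qquad
g_{a,b}(x+1,y)=\frac{a(x+1)}{x+y+1}\,g_{a,b}(x,y),
\]
and likewise in the second variable. Insert these into \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:upper}]
Put $f:=g_{a,b}+g_{b,a}$. As $a\le b$, the right-hand side of
\eqref{eq:identity}, for either summand of $f$, is at most
\[
\frac{\mu}{a}+\frac{\mu}{b}+\frac{b}{2}+\frac{b}{2(x+y+1)}.
\]
Because $\mu<s<1$,
\[
(1+\mu)-\Bigl(\frac{\mu}{a}+\frac{\mu}{b}+\frac{b}{2}\Bigr)\ =\
\begin{cases}
\dfrac{s-\mu}{2s}\ >\ 0,&\text{if }s\le\frac12,\\[3mm]
\dfrac{(s-\mu)(1-s)}{s}\ >\ 0,&\text{if }s\ge\frac12.
\end{cases}
\]
Hence there is a $K$ such that $Pf(x,y)\le f(x,y)$ whenever $x+y>K$.

Since $b\ge 1$, we have $f\ge 1$ on the axes. Choose $C\ge 1$ so large that also
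$Cf\ge 1$ on the finite set $\{x+y\le K\}$, and put $w:=1\wedge Cf$. Then $w=1$
on the axes. At a point where $w=1$, clearly $Pw\le w$. At any other point,
$x+y>K$ and so $Pw\le CPf\le Cf=w$. Now Lem.~\ref{lem:super} gives
$q_{x,y}\le Cf(x,y)$, which is \eqref{eq:upper}.

Finally, $\binom{2x}{x}\ge 4^{x}/(2x+1)$ and $ab/4=s^{2}\vee\frac{s}{2}$, whence
\[
q_{x,x}\ \le\ 2C\,(2x+1)\Bigl(s^{2}\vee\frac{s}{2}\Bigr)^{x}.
\]
Given $\nu>\mu^{2}\vee\frac{\mu}{2}$, take $s$ so close to $\mu$ that
$s^{2}\vee\frac{s}{2}<\nu$. Then $q_{x,x}=o(\nu^{x})$.
\end{proof}

\section{Subharmonic functions and proof of Thm.~\ref{thm:lower}}\label{sec:lower}

The counterpart of Lem.~\ref{lem:super} is a variant of Lem.~1 in \citet{AR}.

\begin{lemma}\label{lem:sub}
Let $f:\N_{0}^{2}\to[0,1]$ be subharmonic, with $f(x,y)\to 0$ as $x+y\to\infty$
within $\N^{2}$. Then $f(x,y)\le q_{x,y}$ for all $x,y\in\N_{0}$.
\end{lemma}

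\begin{proof}
Up to time $\tau$, the sum $X_{n}+Y_{n}$ is a simple random walk with drift
$\frac{1-\mu}{1+\mu}>0$. It therefore tends to infinity a.s.\ on
$\{\tau=\infty\}$, and $\limsup_{n}f(X_{n},Y_{n})\le\1_{\{\tau<\infty\}}$ a.s.
By Fatou's lemma, $f(x,y)\le\limsup_{n}P^{n}f(x,y)\le q_{x,y}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
We obtain \eqref{eq:BT} as in Sec.~4 of \citet{AR}. By \eqref{eq:P}, the function
$\mu^{x+y}$ is harmonic, and
\[
(1+\mu)\,(Ph-h)(x,y)\ =\ \frac{(1-\mu)(x-y)(\mu^{x}-\mu^{y})}{2(x+y)}\ \le\ 0
\]
for $x,y\in\N$. Apply Lem.~\ref{lem:sub} to $\mu^{x+y}$ and
Lem.~\ref{lem:super} to $h$.

Now put $c:=4\mu/3$ and $f(x,y):=c^{x\wedge y}\binom{x+y}{x}^{-1}$. This function
is symmetric and equals $1$ on the axes. For $1\le x\le y$,
\[
f(x,y)\ =\ \prod_{k=1}^{x}\frac{ck}{y+k}\ \le\ \frac{c}{y+1}\ <\ 1,
\]
because every factor is at most $c/2<1$. To apply Lem.~\ref{lem:sub}, it remains
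to check subharmonicity. If $1\le x<y$, then $f$ agrees with $g_{c,1}$ at $(x,y)$
and at its four neighbors, so \eqref{eq:identity} gives
\[
(1+\mu)\,\frac{Pf(x,y)}{f(x,y)}\ \ge\ \frac34+\mu+\frac{y+1}{2(x+y+1)}
\ \ge\ 1+\mu.
\]
On the diagonal, $f(x-1,x)=\frac{2}{c}f(x,x)$ and
$f(x,x+1)=\frac{x+1}{2x+1}f(x,x)$ for $x\ge 1$, so
\[
(1+\mu)\,\frac{Pf(x,x)}{f(x,x)}\ =\ \frac32+\frac{x+1}{2x+1}\ >\ 1+\mu.
\]
This proves \eqref{eq:lower}. The bound on $\kappa_{*}$ follows from
$\binom{2x}{x}\le 4^{x}$.
\end{proof}

\section{A branching process and proof of Thm.~\ref{thm:exact}}\label{sec:exact}

Take $r=1$ and $d=\mu$, and let the plants go on reproducing when one type is
absent. Their numbers $(Z_{t}^{\sfA},Z_{t}^{\sfB})_{t\ge 0}$ then form a two-type
Markov branching process, which is, up to a change of time scale, the one in
Subsec.~2.1 of \citet{AR}. We keep the notation $\Prob_{x,y}$ for its law and
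write $\Erw_{x,y}$ for expectation. The probability that it ever visits an axis
is $q_{x,y}$.

Conditioning on the first event shows that
\[
u(t)=\Prob_{1,0}(Z_{t}^{\sfA}=0)\quad\text{and}\quad
v(t)=\Prob_{0,1}(Z_{t}^{\sfA}=0)
\]
solve \eqref{eq:ode}. Since the families of different ancestors are independent,
\begin{equation}\label{eq:product}
\Prob_{x,y}(Z_{t}^{\sfA}=0)\ =\ u(t)^{x}v(t)^{y}.
\end{equation}

\begin{lemma}\label{lem:ode}
The number $\kappa=\sup_{t\ge 0}u(t)v(t)$ is at least $\mu^{2}$. If
$\mu<\frac12$, then $\mu^{2}<\kappa<\frac{\mu}{2}$.
\end{lemma}

\begin{proof}
The functions $m:=(u+v)/2$ and $\delta:=(v-u)/2$ both start at $\frac12$ and
satisfy
\[
m'=-(1-m)(m-\mu),\qquad \delta'=-(1+\mu-m)\,\delta.
\]
Thus $m\to\mu$, $\delta\to 0$ and $uv=m^{2}-\delta^{2}\to\mu^{2}$ as
$t\to\infty$, giving $\kappa\ge\mu^{2}$.

Let $\mu<\frac12$. Then $\mu<m<\frac12$ for $t>0$, and comparison of the two
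equations yields $\delta=e^{-\mu t}(m-\mu)/(1-2\mu)$. Hence
$uv-\mu^{2}=(m-\mu)(m+\mu)-\delta^{2}$ is positive for large $t$, and
$\kappa>\mu^{2}$. Next, $\ell:=u+2\mu v-2\mu$ satisfies $\ell(0)=0$ and
\[
\ell'+(1+\mu-m)\,\ell\ =\ -\mu(1-2m)\ <\ 0\qquad(t>0).
\]
So $\ell<0$, and therefore $8\mu\,uv\le(u+2\mu v)^{2}<4\mu^{2}$, for all $t>0$.
The continuous function $uv$ thus stays below $\mu/2$ on $[0,\infty)$ and has the
limit $\mu^{2}<\mu/2$. It follows that $\kappa<\mu/2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:exact}]
By \eqref{eq:product}, $q_{x,x}\ge\kappa^{x}$. For the converse, let $V$ be the
number of jumps of $Z^{\sfA}$ from $0$ to $1$. Each such jump leads to a state
$(1,y)$ with $y\ge 1$. From there the axes are avoided forever with probability
at least $1-h(1,y)\ge(1-\mu)^{2}$, by \eqref{eq:lower}. The strong Markov
property therefore gives $\Erw_{x,y}V\le(1-\mu)^{-2}$ for every initial state.

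These jumps occur at rate $\frac12Z_{t}^{\sfB}\1_{\{Z_{t}^{\sfA}=0\}}$, so
\[
\Erw_{x,y}V\ =\ \frac12\int_{0}^{\infty}
\Erw_{x,y}\bigl[Z_{t}^{\sfB}\1_{\{Z_{t}^{\sfA}=0\}}\bigr]\,dt.
\]
Starting from $(x,x)$, split $Z_{t}^{\sfB}$ into the contributions of the $2x$
independent families. Whichever family is singled out, the others contain no
plant of type $\sfA$ at time $t$ with probability at most
$(u(t)v(t))^{x-1}\le\kappa^{x-1}$. Consequently,
\[
\Erw_{x,x}V\ \le\ x\kappa^{x-1}\bigl(\Erw_{1,0}V+\Erw_{0,1}V\bigr)
\ \le\ \frac{2x\kappa^{x-1}}{(1-\mu)^{2}}.
\]
A surviving population a.s.\ has infinitely many births of type $\sfA$. Hence, if
$Z^{\sfA}$ ever vanishes, then a.s.\ either $V\ge 1$ or the whole population dies
out. The latter event has probability $\mu^{2x}\le\kappa^{x}$. By the symmetry of
the two types,
\[
\kappa^{x}\ \le\ q_{x,x}\ \le\ 2\kappa^{x}+\frac{4x\kappa^{x-1}}{(1-\mu)^{2}}
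\qquad(x\in\N).
\]
Thus $\kappa_{*}=\kappa^{*}=\kappa$, and Lem.~\ref{lem:ode} completes the proof.
\end{proof}

\end{document}
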